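# Quantum hydrodynamics and macroscopic entanglement under selective dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the hydrodynamic limit of the XX ring dephased on every $p$-th site, which for $p=2$ is Shpielberg's selective dephasing model. At any dephasing strength and filling, the limit consists of a diffusing density and $p-1$ fermion fields. The fields obey a local master equation driven by the density, and they carry entanglement. Starting from a product state, two separated macroscopic regions come to share a number of distillable ebits proportional to $p$, for any $p\ge3$ that is small compared with the system size. We also determine all steady states and, for $p=2$, their exact distillable entanglement.

## Introduction

The macroscopic fluctuation theory (MFT) describes a classical diffusive system through its conserved densities and two transport coefficients [1]. It is natural to ask whether anything quantum can survive the same coarse graining. In the best understood examples the averaged state becomes classical. The XX chain with dephasing on every site is diffusive [2,3], and its long-time current statistics are those of the symmetric exclusion process [4]. In the quantum exclusion process, coherences persist in the fluctuations over the noise but vanish on average [5].

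Shpielberg [6] proposed shielding part of the chain from the noise. With only the odd sites dephased, he obtained diffusive equations to leading order in strong dephasing, and found stationary entanglement between distant spins. The calculation is carried out for one particle, with partial equations and numerical evidence for other fillings. It starts from entangled states and does not determine the steady state from the initial one. Moreover, the entanglement of each pair of spins vanishes as the system grows. It therefore leaves open whether the hydrodynamic limit at finite density is itself quantum.

Later work has treated stationary entanglement and transport separately. Dissipation at one or a few sites can protect long-range entanglement [7–9], but does not make the bulk diffusive. Non-Abelian symmetries can enforce highly entangled steady states [10]. Slow modes near a dark state have been studied through kinetic equations for occupation numbers [11,12]. We know of no earlier derivation of a diffusive limit whose averaged state remains entangled between macroscopic regions.

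In this letter we prove such a limit, without perturbation theory, for the model of [6] and its extension to any period $p$. We identify the limiting equation and show that it creates distillable entanglement from product states. The entanglement can be nearly extensive while the diffusion constant stays fixed. Complete proofs are given in the supplementary material.

## Setup

Consider a ring of $\Omega=pN$ spins, $p\ge2$, with dephasing on $\mathcal A_p=\{p,2p,\dots,\Omega\}$. Fix the number $Q$ of up spins. The Jordan–Wigner transformation gives fermions with $c_{j+\Omega}=\vartheta c_j$, $\vartheta=(-1)^{Q-1}$, and the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation

$$\partial_t\rho=\mathcal L(\rho)=-i[H,\rho]+\gamma\sum_{a\in\mathcal A_p}L_{n_a}(\rho),\qquad H=\sum_j\big(c_j^\dagger c_{j+1}+\text{h.c.}\big).\tag{1}$$

Here $n_a=c_a^\dagger c_a$ and $L_M(\rho)=M\rho M^\dagger-\frac12\{M^\dagger M,\rho\}$. For $p=2$ this is the model $\mathcal A_{\rm odd}$ of [6], shifted by one site, with $2\varepsilon=1$ and $\gamma=4\eta\nu_f$.

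We write $c^\dagger(f)=\sum_jf(j)c_j^\dagger$ and $\hat O=\sum_{ij}O_{ij}c_i^\dagger c_j$. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms. The macroscopic variables are

$$x=j/\Omega,\qquad\tau=t/T,\qquad T=\Omega^2/D,\qquad D=2p/\gamma.\tag{2}$$

The hydrodynamic limit is $N\to\infty$. Both $p$ and $\gamma$ may vary with $N$, provided $\gamma\ge\gamma_0$ for some fixed $\gamma_0>0$. Constants $C$ may depend on $\gamma_0$, but never on $p$, $N$, $\gamma$ or $\tau$.

An initial state has *normal fluctuations* if, for some fixed $v\ge1/2$,

$$\operatorname{Var}\hat O\le v\|O\|_2^2\quad\text{for all Hermitian }O.\tag{3}$$

Every Slater determinant, including every spin configuration, satisfies (3) with $v=1/2$. Every state with $Q=1$ satisfies it with $v=1$.

## $\mathcal A_p$ dephasing: the density

For $\kappa\in2\pi\mathbb Z$, let $\nu_\kappa=\Omega^{-1}\sum_je^{i\kappa j/\Omega}\langle n_j\rangle_0$.

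**Result 1.** *For every initial state and all $\tau\ge0$,*

$$\Big|\frac1\Omega\sum_je^{i\kappa j/\Omega}\langle n_j\rangle_\tau-e^{-\kappa^2\tau}\nu_\kappa\Big|\le C_\kappa N^{-1/5}.\tag{4}$$

*If (3) holds initially, it holds at all times. The density modes then have variance $O(1/\Omega)$.*

Thus the density obeys $\partial_\tau n=\partial_x^2n$. The diffusion constant in (2) is exact at every dephasing strength, and depends only on the mean rate $\gamma/p$.

## $\mathcal A_p$ dephasing: the coherences

The standing waves $\sin(k_mj)$, with $k_m=\pi m/p$ and $1\le m\le p-1$, vanish on $\mathcal A_p$. Their slow modulations are almost unaffected by the noise. Define

$$\phi_{m\kappa}(j)=\sqrt{2/\Omega}\;e^{i\kappa j/\Omega}\sin(k_mj),\qquad\psi_{m\kappa}^\dagger=e^{-i\omega_mt}c^\dagger(\phi_{m\kappa}),\tag{5}$$

where $\omega_m=2\cos k_m$ and $e^{i\kappa}=(-1)^{mN}\vartheta$. The $\psi_{m\kappa}$ are the Fourier modes of canonical fermion fields $\psi_m(x)$. Put $d_m=2\sin^2k_m$.

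Consider a monomial $X=\psi^\dagger_{\lambda_1}\cdots\psi^\dagger_{\lambda_r}\psi_{\lambda'_r}\cdots\psi_{\lambda'_1}$ with labels $\lambda=(m,\kappa)$. Let $X_{ij}$ be $X$ with $\lambda_i$ and $\lambda'_j$ removed, and let $\Lambda_X$ be the sum of $d_m\kappa^2$ over the $2r$ labels. The limiting equations are

$$\partial_\tau\langle X\rangle=-\Lambda_X\langle X\rangle+\sum_{i,j}(-1)^{i+j}\,\Theta_{\lambda_i\lambda'_j}\langle X_{ij}\rangle,\tag{6}$$

$$\Theta_{m\kappa,m'\kappa'}=2\delta_{mm'}\,d_m\,\kappa\kappa'\,e^{-(\kappa-\kappa')^2\tau}\,\nu_{\kappa-\kappa'}.$$

**Result 2.** *Assume (3). Suppose that the momenta $k_m$ occurring in $X$ lie in $[\delta,\pi-\delta]$, and that distinct ones are at least $\delta$ apart. Then, for all $\tau\ge0$, the exact $\langle X\rangle_\tau$ differs from the solution of (6) with the same initial moments by at most $CN^{-1/5}$. The constant depends only on $r$, the wave numbers $\kappa$, $\delta$, $v$ and $\gamma_0$.*

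For fixed $p$, the condition on the momenta is automatic. Equations (6) are the moment equations of the hydrodynamic theory

$$\partial_\tau n=\partial_x^2n,\qquad\partial_\tau\varrho=\sum_m2d_m\int dx\,\Big[(1-n)\,L_{\partial_x\psi_m(x)}+n\,L_{\partial_x\psi_m^\dagger(x)}\Big](\varrho),\tag{7}$$

and we take them as its precise meaning. The classical density acts as a local fermionic bath, coupled to the gradients of the quantum fields. The dephasing strength has dropped out. Since a determinant of two-point functions solves (6), Wick's theorem is preserved.

The generator (7) is local, but it creates non-local correlations. Write $\langle\psi_m^\dagger(x)\psi_m(y)\rangle=n(x)\delta(x-y)+\chi_m(x,y)$. Equation (6) with $r=1$ becomes

$$\partial_\tau\chi_m=d_m(\partial_x^2+\partial_y^2)\chi_m+(d_m-1)\,\partial_x^2n\;\delta(x-y).\tag{8}$$

A relaxing density profile is therefore a source of long-range coherence whenever $d_m\ne1$. For the model of [6], $d_1=2$.

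## Steady states

Let $\mathcal D$ be the span of the dark modes $\phi_{m0}$ with $(-1)^{mN}=\vartheta$, and let $\mathcal B=\mathcal D^\perp$. Denote by $\Pi_n$ the maximally mixed state of $n$ particles in $\mathcal B$. Denote by $\sigma_n$ the $n$-particle block of the initial state reduced to $\mathcal D$.

**Result 3.** *For all $N\ge3$, $\gamma>0$ and $Q$,*

$$\rho(t)-\sum_ne^{-iH_{\mathcal D}t}\sigma_ne^{iH_{\mathcal D}t}\otimes\Pi_{Q-n}\longrightarrow0\qquad(t\to\infty),\tag{9}$$

*where $H_{\mathcal D}$ is the part of $H$ acting on the dark modes.*

For $p=2$, a dark mode exists exactly when $N+Q$ is odd. Its initial occupation $w$ then fixes the steady state.

For $Q=1$, the witness $B$ of [6] tends to $-2(\Omega w-1)/(\Omega-1)$. The initial state in Fig. 1 of [6] has $\Omega=8$ and $w=\frac18-\frac34\beta$. This gives $B(\infty)=\frac{12}7\beta$, in agreement with the numerical value $1.71\beta$ reported there.

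## Entanglement

Let $E_D$ be the distillable entanglement, in ebits, between the spins of two arcs $A$ and $B$. Let $\mathsf s$ be the binary entropy.

**Result 4.**

*(a) Let $p=2$, $N\ge3$, $0<Q<\Omega$ and $N+Q$ odd. Cut the ring into two arcs, with $A$ containing a fraction $\alpha$ of the undephased sites. The steady state has*

$$E_D=(w_++w_-)\left[\mathsf s\Big(\frac{\alpha w_++(1-\alpha)w_-}{w_++w_-}\Big)-\mathsf s\Big(\frac{w_+}{w_++w_-}\Big)\right],\tag{10}$$

*where $w_+=w\frac{\Omega-Q}{\Omega-1}$ and $w_-=(1-w)\frac Q{\Omega-1}$.*

*(b) Fix $p\ge2$. Start from the domain wall in which the arc $0<x<x_0$ is full and the rest is empty, $0<x_0<1$. For every $\tau>0$ and every cut into two macroscopic arcs, $\liminf_{N\to\infty}E_D>0$.*

*(c) Let $p\ge3$ and let $N$ be even. Start from the Néel state with the odd sites full, filling site $\Omega$ as well if this is needed to make $Q$ odd. Fix $1/\sqrt8<\alpha\le1/2$. There are $c,\tau_0,N_0>0$, depending only on $\alpha$ and $\gamma_0$, such that*

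$$E_D\ge c\,p\tag{11}$$

*for all $N\ge N_0$, all $\tau\ge\tau_0$, and any two disjoint arcs of $\lfloor\alpha N\rfloor$ whole cells each. In the long-time state (9), $E_D\le p-1$.*

By (a), for $0<\alpha<1$ the steady state is entangled unless $w=Q/\Omega$. For example, fill all the undephased sites and one dephased site. This product state has $w=1$, and the two halves end up sharing $(N-1)/(2N-1)\to1/2$ ebit.

Part (b) shows that diffusion itself produces entanglement, through the source term in (8).

In (c) the arcs need not touch. For $\alpha=2/5$ they can be a tenth of the ring apart on both sides. Taking $\gamma\propto p$ and $p\sim\Omega^{1-\epsilon}$ gives a nearest-neighbour chain with a fixed diffusion constant and of order $\Omega^{1-\epsilon}$ ebits between separated regions. Both properties hold on the same time scale, and transport is diffusive on lengths large compared with $p$.

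## Summary

The selective dephasing model has a hydrodynamic limit at every dephasing strength and filling, and this limit is not classical. It contains canonical fermion fields in addition to the density. These fields obey the local equation (7), become entangled from product states, and can carry a nearly extensive number of ebits across macroscopic distances.

The proofs use the free-fermion structure and the exact absence of noise between the dephased sites. We have not treated interactions, or the Gaussian fluctuations and large deviations of the density. Combining those fluctuations with (7) would give a full counterpart of the MFT for this model.

---

# Supplementary material

## S1. Local equilibrium

In this section we show that the time-averaged correlation matrix is nearly diagonal, uniformly in $p$. Deducing this from a dissipation bound follows the classical strategy of [13]. In Secs. S1–S3 we take $N$ large, and $a$ always denotes a dephased site.

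Let $e_j=|j\rangle$ with $e_{j+\Omega}=\vartheta e_j$, let $Se_j=e_{j+1}$, and put $P_j=|j\rangle\langle j|$. Define

$$h_r=S^r+S^{-r},\qquad b_r=S^r-S^{-r},\qquad h=h_1.$$

The matrix $G_{ij}=\langle c_j^\dagger c_i\rangle$ satisfies $0\le G\le1$ and $\partial_tG=\ell(G)$, where

$$\ell(G)=-i[h,G]-\tfrac\gamma2(F+F^\dagger),\qquad F=F(G)=\sum_a(1-P_a)GP_a.$$

For Hermitian $G$,

$$\operatorname{Tr}G\,\ell(G)=-\gamma\|F\|_2^2,\qquad\text{so along the evolution}\quad\int_0^\infty\|F\|_2^2\,dt\le\frac\Omega{2\gamma}.\tag{S1}$$

The first identity also holds for the adjoint $\ell^*$, which evolves one-body observables.

**Lemma.** *Let $\mu\ge0$ be a weight on $[0,\infty)$, extended by zero, with integral at most $1$ and total variation at most $2$. Put $\bar G=\int\mu(\tau)G_\tau\,d\tau$. Let $\tilde G$ be diagonal, with $\tilde G_{jj}=\bar G_{aa}$ for $a\le j<a+p$. Then*

$$\|\bar G-\tilde G\|_2^2\le C\,\Omega N^{-2/5}.\tag{S2}$$

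*Proof.* Write $G$ for $\bar G$. We have $\|G\|\le1$, and integration by parts gives $\|\ell(G)\|\le2/T$. With $T=\gamma\Omega N/2$ and (S1), this yields

$$\gamma^2\|F\|_2^2\le4/N,\qquad p\,\|\ell(G)\|_2^2\le C/N^3.\tag{S3}$$

Put $R=[h,G]=\frac{i\gamma}2(F+F^\dagger)+i\ell(G)$. Induction on $r$, using $h_{r+1}=hh_r-h_{r-1}$ and $hb_r=b_{r+1}+b_{r-1}$, gives

$$b_1[h_r,G]\,e_a=\sum_{|s|<r}b_{r-|s|}\,R\,e_{a+s}.\tag{S4}$$

For $r\le p$ we bound the three parts of $R$ separately.

* The part $F$ contributes only at $s=0$, because $Fe_j=0$ for undephased $j$.
* The vectors $F^\dagger e_{a+s}$ are supported on $\mathcal A_p$. Split their contribution into four sums, according to the sign of $s$ and the two terms of $b_{r-|s|}$. Within each sum the terms occupy different residue classes modulo $p$, so they are orthogonal.
* For the part $\ell(G)$ we use the Cauchy–Schwarz inequality, which costs a factor $Cp$.

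The squared norm of (S4), summed over $a$, is therefore at most $C(\gamma^2\|F\|_2^2+p\|\ell(G)\|_2^2)\le C/N$. Since $(G-G_{aa})e_a=Fe_a$, the vectors

$$z_{a,r}=b_1(G-G_{aa})h_re_a=b_1h_rFe_a-b_1[h_r,G]e_a$$

satisfy

$$\sum_a\|z_{a,r}\|^2\le C/N,\qquad0\le r\le p.\tag{S5}$$

Let $\Delta_a=G_{a+p,a+p}-G_{aa}$. At $r=p$,

$$z_{a,p}=b_1\big(\Delta_ae_{a+p}-\Delta_{a-p}e_{a-p}+Fe_{a+p}+Fe_{a-p}\big).$$

The vectors $b_1e_{a\pm p}$ are orthogonal for $N\ge4$. Hence $\sum_a\Delta_a^2\le C/N$.

For $j=a+r$ with $0\le r<p$, we have $b_pe_j=h_re_{a+p}-h_{p-r}e_a$. It follows that

$$\|b_1(G-\tilde G)b_pe_j\|\le\|z_{a+p,r}\|+\|z_{a,p-r}\|+C(|\Delta_a|+|\Delta_{a-p}|).$$

Squaring and summing over $j$ gives

$$\|b_1(G-\tilde G)b_p\|_2^2\le Cp/N=C\Omega/N^2.$$

In the plane-wave basis, $b_1$ and $b_p$ are diagonal, with moduli $2|\sin k|$ and $2|\sin pk|$. For $\epsilon\ge1/N$, at most $C\epsilon\Omega$ momenta have $|\sin k|<\epsilon$ or $|\sin pk|<\epsilon$. On the corresponding rows and columns we use $\|G-\tilde G\|\le2$. Thus

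$$\|G-\tilde G\|_2^2\le C\epsilon\Omega+C\Omega N^{-2}\epsilon^{-4},$$

and $\epsilon=N^{-2/5}$ proves (S2). ∎

Define $V_j=2P_j-|j-1\rangle\langle j+1|-|j+1\rangle\langle j-1|$, and

$$\Phi=\sum_je^{i\kappa j/\Omega}P_j,\qquad V=\sum_je^{i\kappa j/\Omega}V_j.$$

These operators are bounded, and $V$ has diagonal $2\Phi$. By (S2) and the Cauchy–Schwarz inequality, the three numbers

$$\frac1\Omega\operatorname{Tr}\Phi\bar G,\qquad\frac1{2\Omega}\operatorname{Tr}V\bar G,\qquad\frac1N\sum_ae^{i\kappa a/\Omega}\bar G_{aa}\tag{S6}$$

differ by $O(N^{-1/5})$.

## S2. Derivation of the diffusion equation

Here we prove Result 1. The case $\kappa=0$ is particle conservation, so let $\kappa\ne0$. We use a test operator built from densities and currents, in the spirit of the ansatz of [2].

Let $J_j=i(|j\rangle\langle j+1|-|j+1\rangle\langle j|)$. Let $\gamma_j=\gamma/2$ if the bond $(j,j+1)$ touches $\mathcal A_p$, and $\gamma_j=0$ otherwise. Direct computation gives

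$$\ell^*\Big(\sum_ju_jP_j\Big)=\sum_j(u_{j+1}-u_j)J_j,\qquad\ell^*(J_j)=-\gamma_jJ_j+V_j-V_{j+1}.$$

Take $O=\sum_j(u_jP_j+y_jJ_j)$ with

$$y_j=\frac{2i\sin(\kappa/2N)}{\gamma\cos(\kappa/2\Omega)}\,e^{i\kappa(j+1/2)/\Omega},$$

$$u_j=e^{i\kappa(a+p/2)/\Omega}\quad(a<j<a+p),\qquad u_a=u_{a-1}+\tfrac\gamma2y_{a-1}.$$

Then $u_{j+1}-u_j=\gamma_jy_j$ on every bond, so the currents cancel in $\ell^*(O)$. We obtain $\|O-\Phi\|\le C/N$ and

$$T\ell^*(O)=T\sum_j(y_j-y_{j-1})V_j=-\tfrac12\kappa^2\big(1+O(N^{-2})\big)V.$$

Put $Y(\tau)=\Omega^{-1}\operatorname{Tr}OG_\tau$, and take the weight $\mu(\tau')=e^{-\kappa^2(\tau-\tau')}$ on $[0,\tau]$. Then

$$Y(\tau)-e^{-\kappa^2\tau}Y(0)=\frac{\kappa^2}\Omega\operatorname{Tr}\big(\Phi-\tfrac12V\big)\bar G+O(1/N).$$

By (S6) the right side is $O(N^{-1/5})$, which proves (4).

For the fluctuations, let $O$ now be any Hermitian matrix and put $O_t=e^{t\ell^*}O$. The commutator $[n_a,\hat O]$ is a hopping term between site $a$ and the mode $F(O)e_a$, so its norm is $\|F(O)e_a\|$. Therefore

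$$\partial_s\langle\hat O_{t-s}^{\,2}\rangle_s=\gamma\sum_a\big\langle[n_a,\hat O_{t-s}]^\dagger[n_a,\hat O_{t-s}]\big\rangle_s\le\gamma\|F(O_{t-s})\|_2^2.$$

Integrating and using (S1),

$$\operatorname{Var}_t\hat O\le v\|O_t\|_2^2+\tfrac12\big(\|O\|_2^2-\|O_t\|_2^2\big)\le v\|O\|_2^2.\tag{S7}$$

## S3. Derivation of the field equations

Here we prove Result 2.

**Slow modes.** We have $\mathcal L^*c^\dagger(f)=c^\dagger(Kf)$, with $K=ih-\frac\gamma2\sum_aP_a$. This is a Kronig–Penney operator with imaginary barriers.

For $\kappa\ne0$, put $\theta=\kappa/N$ and $k=k_m+\zeta/p$. For integer $l$ and $0\le s\le p$, define

$$f(lp+s)=\sqrt{2/\Omega}\,(-1)^{ml}e^{i\theta l}\,(\sin ks+\beta\cos ks),\qquad\beta=\frac{\sin\zeta}{e^{i\theta}-\cos\zeta}.$$

This value of $\beta$ makes the definitions in adjacent cells agree. The condition on $\kappa$ after (5) gives the correct boundary condition.

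The equation $Kf=2i\cos k\,f$ holds automatically on undephased sites. On dephased sites it reduces to

$$\gamma\sin\zeta=4i\sin(k_m+\zeta/p)\,(\cos\theta-\cos\zeta).$$

Apply the implicit function theorem to the unknown $\gamma\zeta$ near $\theta=0$. The parameters $1/\gamma$, $1/p$ and $k_m$ range over a compact set, so the solution satisfies, uniformly,

$$\gamma\zeta=-2i\theta^2\sin k_m+O(\theta^4).$$

The resulting eigenvector $f_{m\kappa}$ has the following properties:

$$\begin{aligned}
&T(2i\cos k-i\omega_m)=-d_m\kappa^2+O(N^{-2}),\qquad\|f_{m\kappa}-\phi_{m\kappa}\|\le C/N,\\
&f_{m\kappa}(lp)=-\sqrt{2/\Omega}\,(-1)^{ml}e^{i\kappa l/N}\,\frac2{\gamma N}\big(\kappa\sin k_m+O(1/N)\big).
\end{aligned}\tag{S8}$$

For $\kappa=0$ take $f_{m0}=\phi_{m0}$, which is exactly dark.

We now replace $\phi$ by $f$ in $X$. This changes $X$ by $O(1/N)$ in norm. If $\Lambda_X=0$, all the modes are dark and $\langle X\rangle$ is exactly constant, as (6) requires. Otherwise $\Lambda_X\ge2\pi^2\sin^2\delta$.

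**Closing the hierarchy.** Acting on a product, $\mathcal L^*$ gives one term for each factor. It also gives cross terms, in which two factors are replaced by their commutators with $n_a$, with coefficient $-\gamma$.

Two creation operators contribute nothing, since $(c_a^\dagger)^2=0$. The same holds for two annihilation operators. Leaving aside the explicit phases in (5), the mixed pair $(i,j)$ contributes

$$(-1)^{i+j}\gamma\sum_af_{\lambda_i}(a)\overline{f_{\lambda'_j}(a)}\;c_a^\dagger X_{ij}c_a.$$

By (S8), $\|c_a^\dagger X_{ij}c_a-n_aX_{ij}\|\le C/N$. After multiplication by $T$, the contribution is thus $(-1)^{i+j}W_{\lambda_i\lambda'_j}X_{ij}+O(1/N)$, where

$$W_{m\kappa,m'\kappa'}=4\kappa\kappa'\sin k_m\sin k_{m'}\;\frac1N\sum_{l=1}^N(-1)^{(m+m')l}e^{i(\kappa-\kappa')l/N}\,n_{lp}.$$

By (S7), the Hermitian and anti-Hermitian parts of $W$ have variance $O(1/N)$. Hence $\langle WX_{ij}\rangle=\langle W\rangle\langle X_{ij}\rangle+O(N^{-1/2})$. Restoring the phases, we find

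$$\partial_\tau\langle X\rangle=-\Lambda_X\langle X\rangle+\sum_{i,j}(-1)^{i+j}\big(\Theta_{\lambda_i\lambda'_j}+\xi_{ij}\big)\langle X_{ij}\rangle+O(N^{-1/2}),\tag{S9}$$

where

$$\xi_{ij}=e^{-i(\omega_{m_i}-\omega_{m'_j})t}\,\langle W_{\lambda_i\lambda'_j}\rangle-\Theta_{\lambda_i\lambda'_j}.$$

**The remainder.** We claim that $|\int_I\xi_{ij}\,d\tau|\le CN^{-1/5}$ for every interval $I$ of length at most $1$.

If $m_i=m'_j$, this follows from (4) and (S6), with $\mu$ the indicator of $I$.

If $m_i\ne m'_j$, then $\Theta=0$ and the frequency has modulus at least $2\delta\sin\delta$. Since $|\partial_tG_{aa}|\le C\|Fe_a\|$, we have $|\partial_t\langle W\rangle|\le CN^{-1/2}\|F\|_2$. Integration by parts and (S1) give

$$\Big|\int_I\xi_{ij}\,d\tau\Big|\le\frac CT\Big(1+N^{-1/2}\sqrt{T\Omega/\gamma}\Big)\le\frac CN.$$

This proves the claim.

All the moments are bounded, and by (S9) they are uniformly Lipschitz in $\tau$. Splitting $[0,\tau]$ into unit intervals and integrating by parts on each therefore gives

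$$\int_0^\tau e^{-\Lambda_X(\tau-\tau')}\,\xi_{ij}(\tau')\,\langle X_{ij}\rangle_{\tau'}\,d\tau'=O(N^{-1/5}),$$

uniformly in $\tau$. Subtract (6) from (S9) and apply Duhamel's formula. Result 2 follows by induction on $r$.

## S4. The steady states

Here we prove Result 3, using the standard commutant method [14].

Let $\mathcal B$ be the smallest $h$-invariant subspace containing all $e_a$. Its complement is spanned by the eigenvectors of $h$ that vanish on $\mathcal A_p$. Solving the eigenvalue recursion between two dephased sites shows that these are the admissible $\phi_{m0}$. So this definition of $\mathcal B$ agrees with the main text.

Suppose $\mathcal L^*X=iEX$ with $E$ real, in the sector of $Q$ particles. Then

$$0=\operatorname{Re}\operatorname{Tr}X^\dagger\mathcal L^*X=-\tfrac\gamma2\sum_a\|[n_a,X]\|_2^2.$$

Hence $[n_a,X]=0$ and $[H,X]=EX$.

Let $\mathfrak g$ be the smallest complex Lie algebra that contains all $P_a$ and is invariant under $[h,\cdot]$. It is closed under adjoints. By the Jacobi identity, $X$ commutes with $\hat Z$ for every $Z\in\mathfrak g$.

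We show that $\mathfrak g$ contains $\mathfrak{gl}(\mathcal B)$. Fix $a$, and put $\mathcal W=\{u:|u\rangle\langle a|\in\mathfrak g\}$, which contains $e_a$. For $Z\in\mathfrak g$,

$$(1-P_a)ZP_a=\tfrac12\big([P_a,[P_a,Z]]-[P_a,Z]\big)\in\mathfrak g.$$

Apply this to $Z=[Y,|u\rangle\langle a|]$, with $u\in\mathcal W$ and $Y=h$ or $Y=P_{a'}$. It gives $Yu\in\mathcal W$.

For $N\ge3$ we have $\langle a'+p|h^p|a'\rangle\ne0$. So $\mathcal W$ contains every $e_{a'}$, and hence all of $\mathcal B$. The commutators

$$\big[\,|u\rangle\langle a|,\;|a\rangle\langle u'|\,\big]=|u\rangle\langle u'|-\langle u'|u\rangle P_a$$

then give $\mathfrak{gl}(\mathcal B)\subset\mathfrak g$.

The exterior powers of $\mathcal B$ are inequivalent irreducible representations of $\mathfrak{gl}(\mathcal B)$. By Schur's lemma, $X=\sum_nX_n\otimes\Pi_{Q-n}$.

The space of all such operators is invariant under both $\mathcal L$ and $\mathcal L^*$, and $\mathcal L$ acts on it as $-i[H_{\mathcal D},\cdot]$. On its orthogonal complement, every eigenvalue therefore has negative real part. Projecting the initial state orthogonally onto this space gives (9).

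## S5. Distillable entanglement

Here we prove Result 4. At fixed total parity, every even polynomial in the fermions of an arc is an operator on the spins of that arc. All the operations below are of this kind, so they are local for the spin chain.

We use three standard facts.

1. Hashing gives $E_D\ge\mathcal S(\rho_A)-\mathcal S(\rho)$, where $\mathcal S$ is the von Neumann entropy [15]. The relative entropy of entanglement is a convex upper bound on $E_D$ [16]. For two qubits supported on $\{|01\rangle,|10\rangle\}$, both bounds equal $\mathcal S(\operatorname{diag}\rho)-\mathcal S(\rho)$.
2. A two-qubit state whose overlap with a Bell state is at least $\mathcal F_0>1/2$ has $E_D\ge e(\mathcal F_0)>0$, for a function $e$ of $\mathcal F_0$ alone [17].
3. $E_D$ is at least the average of its values over outcomes known to both parties. It is also at least the sum of its values on disjoint pairs of registers, since the protocols can be run side by side.

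**Part (a).** Write the dark mode as $\sqrt\alpha\,u_A+\sqrt{1-\alpha}\,u_B$, with $u_A$ and $u_B$ normalized and supported in the two arcs. Local rotations of the modes move $u_A$ and $u_B$ to two adjacent sites at the cut.

By (9), the state is then diagonal in the occupations of all other sites. Reading these occupations reveals the number of particles on the two remaining sites. If this number is $0$ or $2$, they are in a product state.

If it is $1$, the particle occupies the dark mode or its orthogonal partner. These two cases have total probabilities $w_+$ and $w_-$, in a ratio that does not depend on the other occupations. Facts 1 and 3 give matching upper and lower bounds, equal to (10).

**Part (b).** At fixed charge, coherence between subsystems implies entanglement [18]. We need a quantitative form of this. Let $A$ and $B$ be complementary, and put $g=\langle c^\dagger(u_A)c(u_B)\rangle$ for any normalized modes in the two arcs.

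Move these modes to the cut and measure all the other sites. With some probability $\pi_1\le1$, exactly one particle remains. The two-qubit state then has an off-diagonal element of modulus $|g|/\pi_1$. Facts 1 and 3 and Pinsker's inequality give

$$E_D\ge\pi_1\,\frac{(2|g|/\pi_1)^2}{2\ln2}\ge2|g|^2.\tag{S10}$$

Choose $m$ with $d=d_m\ne1$, which is possible for every $p$. The two possible boundary conditions for $\psi_m$ can be treated separately, by the same argument.

For the domain wall, the initial two-point function tends to $\nu_{\kappa-\kappa'}$, so $\chi_m(0)=0$. The solution of (8) has Fourier coefficients

$$\chi_{\kappa\kappa'}(\tau)=(1-d)(\kappa-\kappa')^2\,\nu_{\kappa-\kappa'}\int_0^\tau e^{-d(\kappa^2+\kappa'^2)(\tau-\tau')-(\kappa-\kappa')^2\tau'}\,d\tau'.$$

Splitting the integral at $\tau/2$ shows that they are square summable. They are not all zero, because $\nu_{2\pi}\ne0$.

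Away from $x=y$, the function $\chi_m$ solves the heat equation. It is therefore real analytic in $(x,y)$ there [19]. The set $x\ne y$ is connected on the torus, so $\chi_m(\tau)$ cannot vanish identically on $A\times B$.

We can thus choose smooth envelopes $u$, one in each arc, between which $\chi_m(\tau)$ has a nonzero matrix element. The lattice modes $\sqrt{2/\Omega}\,u(j/\Omega)\sin k_mj$ are approximated in norm by finite combinations of the $\phi_{m\kappa}$, uniformly in large $\Omega$. By Result 2, $|g|$ has a positive limit, and (S10) proves (b).

**Part (c).** Since $N$ is even and $Q$ is odd, all the fields are periodic. The limiting density is $n=1/2$.

Consider the integers $m\in[p/6,p/3]$. For $p\ge3$ there are at least $p/12$ of them. Each has $d_m=d_{p-m}\ge1/2$, and Result 2 applies to the pair $(m,p-m)$ with $\delta=\pi/6$.

Because $\sin(k_{p-m}j)=-(-1)^j\sin(k_mj)$, the fields $\psi^\pm=(\psi_m\pm\psi_{p-m})/\sqrt2$ initially live on the odd and even sites respectively. So $\psi^+$ starts full and $\psi^-$ starts empty. The extra particle at site $\Omega$ has no overlap with either.

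By (6), the limiting state obeys Wick's theorem. The two species are uncorrelated, with covariance operators $\frac12(1\pm e^{2d_m\tau\partial_x^2})$. After a particle–hole transformation of $\psi^-$, both have the covariance with the plus sign.

For each species and each arc, keep the mode whose envelope is constant on that arc. Since the arcs consist of whole cells, these lattice modes are exactly orthonormal, also between different values of $m$. They are approximated in norm by finite Fourier sums, uniformly in $p$, $m$ and the positions of the arcs.

Result 2 therefore determines the state of the four modes belonging to each $m$. Up to an error $O(e^{-4\pi^2\tau})$, and a further error that vanishes uniformly as $N\to\infty$, it consists of two independent Gaussian copies with covariance

$$\frac12\begin{pmatrix}1+\alpha&\alpha\\\alpha&1+\alpha\end{pmatrix}.$$

In one copy, the occupation probabilities are

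$$\pi_{10}=\pi_{01}=\tfrac14,\qquad\pi_{11}=\tfrac{1+2\alpha}4,\qquad\pi_{00}=\tfrac{1-2\alpha}4,$$

and the coherence is $\alpha/2$.

We now use the two-copy encoding of [20]. Each party tests whether its two modes hold exactly one particle. Both succeed with probability

$$2\pi_{10}^2+2\pi_{00}\pi_{11}=\tfrac14(1-2\alpha^2)\ge\tfrac18.$$

The species of the particle is then a qubit in each arc. Its operators are even, so no Jordan–Wigner string joins the arcs. The overlap of the two qubits with a Bell state is

$$\mathcal F=\frac{\pi_{10}^2+\alpha^2/4}{(1-2\alpha^2)/4}=\frac{1+4\alpha^2}{4-8\alpha^2},$$

which exceeds $1/2$ exactly when $\alpha>1/\sqrt8$.

For $\tau\ge\tau_0$ and $N\ge N_0$, the true success probability is therefore at least $1/10$, and the true overlap is at least some $\mathcal F_0(\alpha)>1/2$. The operations for different $m$ commute, so all these qubit pairs can be extracted together. Facts 2 and 3 give (11) with $c=e(\mathcal F_0)/120$.

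For the upper bound, enlarge $B$ to the complement of $A$, which cannot decrease $E_D$. The restrictions of the dark modes to each arc span $p-1$ modes. Complete them to an orthonormal basis of that arc.

All the added modes lie in $\mathcal B$, so the state (9) is diagonal in their occupations. After local rotations, it is a mixture of states of $p-1$ qubits on each side, labelled by local classical data. Convexity of the relative entropy of entanglement gives $E_D\le p-1$.
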